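# A short proof of the mean dimension bound for anti-self-dual connections on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto proved that the space of anti-self-dual $SU(2)$ connections on $\mathbb R\times S^3$ with curvature bounded by $d$ has mean dimension at most eight times its energy density. We give a short proof in which only linear equations are solved. The proof extends to $SU(N)$ and to cylinders over closed oriented three-manifolds of nonnegative Ricci curvature.

## 1. Introduction

Let $X=\mathbb R\times S^3$ carry the product metric, with coordinate $t$ on $\mathbb R$. An interval $I$ also stands for the slab $I\times S^3$. Connections and gauge transformations are smooth and are defined on the product $SU(2)$ bundle over $X$. Matrices carry the norm $|\xi|^2=\operatorname{tr}(\xi\xi^*)$.

Fix $d\ge0$. Let $\mathcal M_d$ be the space of gauge equivalence classes of anti-self-dual (ASD) connections $A$ whose curvature $F_A:\Lambda^2T_xX\to su(2)$ has operator norm at most $d$ at every point. It has the topology of $C^\infty$ convergence on compact sets modulo gauge, and $\mathbb R$ acts on it by translation. We write $A\in\mathcal M_d$ for $[A]\in\mathcal M_d$. Put

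$$E_A(I)=\frac1{8\pi^2}\int_I|F_A|^2,\qquad \rho(A)=\lim_{T\to\infty}\frac1T\sup_{s\in\mathbb R}E_A([s,s+T]).$$

For a nonempty closed invariant set $M\subset\mathcal M_d$, let $\rho(M)=\sup_{A\in M}\rho(A)$, and write $\rho(d)=\rho(\mathcal M_d)$. Let $\dim(M:\mathbb R)$ denote Gromov's mean dimension [G].

For a pseudometric $p$, let $\#(M,p,r)$ be the least number of sets of $p$-diameter less than $r$ needed to cover $M$. Define

$$p_T(A,B)=\inf_g\sup_{|t|\le T}|g(B)-A|,\qquad h(r)=\limsup_{T\to\infty}\frac{\log\#(M,p_T,r)}{2T},$$

where $g$ runs over all gauge transformations.

**Theorem 1.** *For every $d\ge0$ and every nonempty closed invariant $M\subset\mathcal M_d$,*

$$\dim(M:\mathbb R)\le\limsup_{r\to0}\frac{h(r)}{\log(1/r)}\le8\rho(M).$$

*In particular, $\dim(\mathcal M_d:\mathbb R)\le8\rho(d)$.*

### Previous results

Matsuo and Tsukamoto proved that $\dim(\mathcal M_d:\mathbb R)$ is finite and that the *local* mean dimension is at most $8\rho(d)$ [MT1]. They then proved $\dim(\mathcal M_d:\mathbb R)\ge8\rho(d)$ whenever $\rho$ is left-continuous at $d$ [MT2].

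The upper bound $\dim(\mathcal M_d:\mathbb R)\le8\rho(d)$ is the main theorem of Tsukamoto [T1, Theorem 1.1]. The version for invariant subsets is the closing remark of that paper. With [MT2], the upper bound gives equality for all but countably many $d$.

The proof in [T1] is the only one I know. It has three parts:

1. A decomposition of $\mathcal M_d$ in exponentially weighted norms, which treats nearly flat regions separately.
2. Approximation by finite-energy instantons, using gluing and the Taubes norm.
3. A nonlinear deformation theory in weighted spaces, uniform in the instanton number.

### What is new

The contribution here is the proof. It uses no instanton approximation, weighted spaces, decay estimates, irreducibility, unique continuation or implicit function theorem. No result of [T1], [MT1] or [MT2] is used.

We refine a covering of $M$ by one fixed factor at a time. At small scales the quadratic terms are negligible in a single step, so two linear facts suffice.

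- An *approximate* Coulomb gauge exists around every $A\in\mathcal M_d$, reducible or not. It is obtained by patching solutions of Dirichlet problems (Lemma 4).
- The linearised operator has at most $8\rho(M)+\eta$ sufficiently small singular values per unit length, for any $\eta>0$ (Lemma 3). The nearly parallel infinitesimal gauge transformations, which make exact gauge fixing difficult, are absorbed in $\eta$.

The same proof gives the following extension, which appears to be new.

**Theorem 2.** *Replace $S^3$ by a closed connected oriented Riemannian three-manifold $Y$ with $\operatorname{Ric}\ge0$, and $SU(2)$ by $SU(N)$, $N\ge2$. Then Theorem 1 holds with $4N\rho(M)$ in place of $8\rho(M)$.*

Several ideas are borrowed. Approaching this problem through metric mean dimension, starting from a coarse covering, is due to Tsukamoto [T1]; see also [T2]. Refining coverings scale by scale on shrinking windows is a method used by Collet and Eckmann for attractors of PDEs [CE1, CE2]. The index theorem on $S^1\times S^3$ is used to count deformations in [MT1]. Lemma 1 is the usual patching of gauges [U, DK], Lemma 2 is a standard covering argument from ergodic theory, and Lemma 3 uses classical Neumann bracketing.

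## 2. Standard facts

The letter $C$ denotes positive constants that depend only on $d$ and may change from line to line. Forms take values in the adjoint bundle. Set

$$D_A=(d_A^*,\sqrt2\,d_A^+):\Omega^1\to\Omega^0\oplus\Omega^+.$$

Fix a smooth function $\zeta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

**Uhlenbeck compactness** [U, W]. The space $\mathcal M_d$ is compact and metrizable. Hence, given a compact interval $I$ and $\epsilon>0$, there is a finite set of connections such that every $A\in\mathcal M_d$ is, in some gauge, within $\epsilon$ of one of them in $C^1(I)$. In particular, on any interval of length $4$, each $A\in\mathcal M_d$ has $C^1$ norm at most $C$ in some gauge.

**Interior elliptic estimate.** For $A\in\mathcal M_d$ and a smooth one-form $b$ on $[t-1,t+1]$,

$$\sup_{\{t\}\times S^3}|b|\le C\big(\|b\|_{L^2([t-1,t+1])}+\|D_Ab\|_{L^\infty([t-1,t+1])}\big).\tag{1}$$

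Indeed, in a gauge as above, $D_A$ is a fixed elliptic operator plus a bounded term of order zero. Apply the interior $L^p$ estimates for $p=2,4,8$, using $W^{1,2}\subset L^4$, $W^{1,4}\subset L^8$ and $W^{1,8}\subset C^0$.

**Index and Weitzenböck formulas** [AHS, DK, FU]. Let $A$ be any connection on an $SU(2)$ bundle $P$ over $S^1\times S^3$, where the circle has any length. The Euler characteristic and signature vanish, so

$$\operatorname{ind}D_A=8c_2(P)=\frac1{\pi^2}\int\big(|F_A^-|^2-|F_A^+|^2\big).\tag{2}$$

Also, $D_AD_A^*$ equals $\nabla_A^*\nabla_A+(0\oplus2)$ plus an algebraic term linear in $F_A^+$. Thus, for $s\in\Omega^0\oplus\Omega^+$,

$$\|D_A^*s\|_{L^2}^2\ge\int\big(|\nabla_As|^2-C|F_A^+||s|^2\big).\tag{3}$$

**The Lindenstrauss–Weiss inequality** ([LW, Theorem 4.2], applied to the time-one map). For a continuous flow on a compact metric space $(M,\operatorname{dist})$, put $\operatorname{dist}_T(x,y)=\sup_{|s|\le T}\operatorname{dist}(s\cdot x,s\cdot y)$. Then

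$$\dim(M:\mathbb R)\le\liminf_{r\to0}\frac1{\log(1/r)}\limsup_{T\to\infty}\frac{\log\#(M,\operatorname{dist}_T,r)}{2T}.\tag{4}$$

**The gauge action.** Our convention is $g(A)=gAg^{-1}-dg\,g^{-1}=A-(d_Ag)g^{-1}$. For $u\in\Omega^0$ and $a\in\Omega^1$,

$$e^u(A+a)-A=e^uae^{-u}-\int_0^1e^{su}(d_Au)e^{-su}\,ds.$$

This gives the pointwise bounds

$$|e^u(A)-A|\le|d_Au|,\qquad|e^u(A+a)-(A+a-d_Au)|\le C|u|\big(|a|+|d_Au|\big).\tag{5}$$

## 3. Two consequences of compactness

**Lemma 1.** *For every $r>0$, $h(r)<\infty$.*

*Proof.* Let $\epsilon>0$ be small. Compactness gives a finite set $\mathcal F$ of connections on $[0,2]$ with the following property. For each $A\in M$ and $k\in\mathbb Z$, there is a gauge transformation $g_k$ such that $g_k(A)$ is uniformly within $\epsilon$, on $[k,k+2]$, of the translate of a member of $\mathcal F$.

On $[k,k+1]$ the transition map $\tau_k=g_kg_{k-1}^{-1}$ satisfies

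$$d\tau_k=\tau_k\,g_{k-1}(A)-g_k(A)\,\tau_k.$$

So these maps are uniformly Lipschitz. By Arzelà–Ascoli, each is uniformly within $\epsilon$ of the translate of a member of a fixed finite set $\mathcal T$. For an integer $T$, label $A$ by these members of $\mathcal F$ and $\mathcal T$, for $|k|\le T+1$. There are at most $(|\mathcal F||\mathcal T|)^{2T+3}$ labels. It suffices to show that $p_T(A,B)\le C\epsilon$ when $A$ and $B$ have the same label.

Let $g_k',\tau_k'$ be the data for $B$, and put $f_k=g_k^{-1}g_k'$. Then $|f_k(B)-A|\le2\epsilon$ on $[k,k+2]$. On $[k,k+1]$, where $-T\le k<T$, put

$$B_k=f_{k-1}(B),\qquad w_k=f_kf_{k-1}^{-1}=g_k^{-1}(\tau_k'\tau_k^{-1})g_k.$$

We have $|w_k-1|\le2\epsilon$ and $|d_{B_k}w_k|=|f_k(B)-f_{k-1}(B)|\le4\epsilon$. Hence $v_k=\log w_k$ satisfies $|v_k|+|d_{B_k}v_k|\le C\epsilon$.

Define $f=e^{\zeta(t-k)v_k}f_{k-1}$ on $[k,k+1]$. It equals $f_{k-1}$ near the left end and $f_k$ near the right end. So the pieces fit together smoothly, and $f$ extends to $X$ by $f_{-T-1}$ and $f_{T-1}$. By (5), $|f(B)-B_k|\le C\epsilon$ on $[k,k+1]$. Therefore $|f(B)-A|\le C\epsilon$ on $[-T,T]$. ∎

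**Lemma 2.** *If $\beta>\rho(M)$, there is $n_0$ such that $E_A(I)\le\beta(|I|+n_0)$ for all $A\in M$ and all compact intervals $I$.*

*Proof.* The open sets $\{A:E_A([0,n])<\beta n\}$, $n=1,2,\dots$, cover $M$. By compactness, those with $n\le n_0$ suffice for some $n_0$. Since $M$ is invariant, for any $A\in M$ every real number is the left endpoint of an interval $J$ with $1\le|J|\le n_0$ and $E_A(J)<\beta|J|$. Starting at the left end of $I$, lay such intervals end to end until $I$ is covered. ∎

## 4. Counting small singular values

**Lemma 3.** *Let $\gamma>8\rho(M)$. There is $K\ge1$ with the following property. For each $A\in M$ and each compact interval $I$, there is a linear map $\Pi$ from the smooth one-forms supported in $I$ to a Euclidean space of dimension at most $\gamma|I|+K$, such that*

$$|\Pi v|\le\|v\|_{L^2}\le|\Pi v|+K\|D_Av\|_{L^2}.\tag{6}$$

*Proof.* Choose $\beta>\rho(M)$ and a positive integer $m$ with $8\beta+12/m\le\gamma$. After a translation, $I\subset[0,T]$, where $T$ is a positive multiple of $m$ and $T\le|I|+m$.

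*Closing up the cylinder.* Choose $g_0,g_1$ so that $\alpha_0=g_0(A)$ and $\alpha_1=g_1(A)$ have $C^1$ norm at most $C$ on $[-2,2]$ and $[T-2,T+2]$, respectively. On the product bundle over $\Sigma=[T,T+1]$, take the connection

$$(1-\zeta(t-T))\,\alpha_1(t)+\zeta(t-T)\,\alpha_0(t-T-1).$$

Attach this bundle to the one over $[0,T]$, using $g_1$ near $t=T$ and $g_0$ near $t=T+1\equiv0$. We obtain a smooth connection $\hat A$ on a bundle over $\hat X=(\mathbb R/(T+1)\mathbb Z)\times S^3$. It equals $A$ on $[0,T]$. On $\Sigma$ it need not be ASD, but its connection matrix and curvature are bounded by $C$.

Write $D=D_{\hat A}$. By (2) and Lemma 2,

$$\operatorname{ind}D\le8\beta(T+n_0)+C.\tag{7}$$

*The operator $DD^*$ has few small eigenvalues.* The bundle $(\Lambda^0\oplus\Lambda^+)\otimes su(2)$ has rank $12$. For $B\in\mathcal M_d$, consider the quadratic form $\int_{[0,m]}|\nabla_Bs|^2$ on its $W^{1,2}$ sections, with no boundary condition. This form has discrete spectrum. Its null space consists of parallel sections, so its thirteenth eigenvalue $\lambda_{13}(B)$ is positive.

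This eigenvalue is gauge invariant, and the min–max principle gives

$$\big|\lambda_{13}(B)^{1/2}-\lambda_{13}(B')^{1/2}\big|\le C\|B-B'\|_{L^\infty([0,m])}.$$

By compactness, $\lambda_{13}\ge\kappa$ on $\mathcal M_d$ for some $\kappa=\kappa(m,d)\in(0,1]$.

Cut $\hat X$ into $\Sigma$ and $T/m$ slabs of length $m$. On each of the latter, $F_{\hat A}^+=0$, and twelve linear conditions on $s$ ensure $\int|\nabla_{\hat A}s|^2\ge\kappa\int|s|^2$ over that slab.

On $\Sigma$, the integrand in (3) is at least $\frac12|\nabla_0s|^2-C|s|^2$, where $\nabla_0$ comes from the product connection. This is a fixed quadratic form, with finitely many eigenvalues below $1$. So at most $C$ further linear conditions make its integral at least $\int_\Sigma|s|^2$.

Summing and using (3), we get $\|D^*s\|_{L^2}^2\ge\kappa\|s\|_{L^2}^2$ on a subspace of codimension at most $12T/m+C$. Thus $DD^*$ has at most $12T/m+C$ eigenvalues in $[0,\kappa)$, counted with multiplicity.

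*Conclusion.* The nonzero eigenvalues of $D^*D$ and $DD^*$ agree, with multiplicities. By (7), the span $V$ of the eigenforms of $D^*D$ with eigenvalue in $[0,\kappa)$ satisfies

$$\dim V\le\operatorname{ind}D+12T/m+C\le\gamma|I|+(\gamma m+8\beta n_0+C).$$

Extend $v$ by zero to $\hat X$, and let $\Pi v$ be its orthogonal projection to $V$. Then $\|v-\Pi v\|_{L^2}\le\kappa^{-1/2}\|Dv\|_{L^2}$, and $Dv=D_Av$. Take $K=\max(\kappa^{-1/2},\,\gamma m+8\beta n_0+C)$. ∎

## 5. An approximate Coulomb gauge

Let $\ell\ge3$ be an integer and put $L=\ell^2$. **The constants $C$ do not depend on $\ell$.** Divide $\mathbb R$ into blocks $I_j=[jL,(j+1)L]$. For integers $n\ge1$, define

$$\|a\|_n=\max_{-n\le j<n}\max\big(\|a\|_{L^2(I_j)},\|a\|_{L^\infty(I_j)}\big),\qquad\delta_n(A,B)=\inf_g\|g(B)-A\|_n.$$

The seminorm depends only on the function $|a|$, and it satisfies $\big\||a|\,|b|\big\|_n\le\|a\|_n\|b\|_n$. In particular it is gauge invariant, so $\delta_n$ is a pseudometric on $M$. A block has volume $2\pi^2\ell^2$, so

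$$p_{nL}\le\delta_n\le C\ell\,p_{nL}.\tag{8}$$

**Lemma 4.** *Let $A,B\in\mathcal M_d$ with $\delta_{n+1}(A,B)<r\le L^{-2}$. There are a one-form $b$ and a gauge transformation $g$ such that*

$$\|b\|_n\le Cr,\qquad\|D_Ab\|_n\le Cr/L,\qquad\|g(B)-(A+b)\|_n\le Cr/L.$$

*Proof.* After a gauge transformation, $B=A+a$ with $\|a\|_{n+1}<r$. Since both connections are ASD,

$$d_A^+a=-(a\wedge a)^+,\qquad d_A^+d_A=0\ \text{ on }\Omega^0.\tag{9}$$

*Local gauges.* For $|j|\le n$, let $Z_j=I_{j-1}\cup I_j$. If $u$ vanishes on $\partial Z_j$, integrating $|\partial_t|u||\le|d_Au|$ along the $t$-lines gives

$$\|u\|_{L^2(Z_j)}\le2L\|d_Au\|_{L^2(Z_j)}.$$

So the Dirichlet problem

$$d_A^*d_Au_j=d_A^*a\ \text{ on }Z_j,\qquad u_j|_{\partial Z_j}=0$$

has a unique solution, which is smooth. Pairing the equation with $u_j$ gives $\|d_Au_j\|_{L^2(Z_j)}\le\|a\|_{L^2(Z_j)}$. Hence

$$\|d_Au_j\|_{L^2(Z_j)}\le Cr,\qquad\|u_j\|_{L^2(Z_j)}\le CLr.\tag{10}$$

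Let $Z_j'=\{|t-jL|\le L-1\}$. By the equation for $u_j$ and (9), we have $|D_A(a-d_Au_j)|\le Cr^2$ on $Z_j$. Applying (1) to $a-d_Au_j$ gives the first of the bounds

$$\|d_Au_j\|_{L^\infty(Z_j')}\le Cr,\qquad\|u_j\|_{L^\infty(Z_j')}\le CLr.\tag{11}$$

The second follows from the first, because $Z_j'$ has diameter at most $CL$ and, by (10), contains a point where $|u_j|\le CLr$.

*Patching.* Fix a smooth $\phi\ge0$ supported in $[-2/3,2/3]$ with $\sum_{j\in\mathbb Z}\phi(x-j)=1$. Put $\phi_j(t)=\phi(t/L-j)$. This function is supported in $Z_j'$ and satisfies $|\phi_j'|\le C/L$ and $|\phi_j''|\le C/L^2$. Define

$$u=\sum_{|j|\le n}\phi_ju_j,\qquad b=a-d_Au,\qquad g=e^u.$$

At most two terms of the sum are nonzero on any block. So (10) and (11) give $\|u\|_n\le CLr$ and $\|d_Au\|_n\le Cr$. In particular, $\|b\|_n\le Cr$.

On $[-nL,nL]$ we have $\sum_{|j|\le n}\phi_j=1$. The terms containing $d_A^*a$ therefore cancel, leaving

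$$d_A^*b=\sum_{|j|\le n}\big(2\phi_j'\,\nabla_{A,\partial_t}u_j+\phi_j''\,u_j\big),\qquad d_A^+b=-(a\wedge a)^+.$$

By (10) and (11), $\|D_Ab\|_n\le C(r/L+r^2)\le Cr/L$. Finally, (5) gives

$$\|g(B)-(A+b)\|_n\le CLr^2\le Cr/L.\qquad∎$$

## 6. Refining a covering

Fix $\gamma>8\rho(M)$, take $K$ from Lemma 3, and put $\nu=\gamma(L+2\ell)+K$.

**Lemma 5.** *There is $K'>0$, independent of $\ell$, such that for all $n\ge1$ and $0<r\le L^{-2}$,*

$$\#(M,\delta_n,K'r/\ell)\le\ell^{\,2n\nu}\,\#(M,\delta_{n+2},r).$$

*Proof.* Let $S\subset M$ be nonempty with $\delta_{n+2}$-diameter less than $r$, and fix $A\in S$. We split $S$ into at most $\ell^{2n\nu}$ sets of small $\delta_n$-diameter. For each $B\in S$, choose $b_B$ and $g_B$ by Lemma 4, with $n+1$ in place of $n$.

For $-n\le j<n$, choose a cutoff $\chi_j(t)\in[0,1]$ that equals $1$ on the $1$-neighbourhood of $I_j$, is supported in its $\ell$-neighbourhood, and satisfies $|\chi_j'|\le2/\ell$. Let $\Pi_j$ be the map of Lemma 3 for $A$ and the closed $\ell$-neighbourhood of $I_j$.

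That neighbourhood lies in three blocks. So the vectors $\Pi_j(\chi_jb_B)$ lie in a Euclidean ball of radius $R=Cr$ and dimension at most $\nu$. By comparing volumes, a maximal $4R/\ell$-separated subset of this ball has at most $(1+\ell/2)^\nu\le\ell^\nu$ points. The ball can therefore be partitioned into at most $\ell^\nu$ cells of diameter at most $8R/\ell$.

Label $B$ by the cells containing its $2n$ vectors $\Pi_j(\chi_jb_B)$. There are at most $\ell^{2n\nu}$ labels. Suppose $B$ and $B'$ have the same label, and put $c=b_B-b_{B'}$. Then

$$\|c\|_{n+1}\le Cr,\qquad\|D_Ac\|_{n+1}\le Cr/L,\qquad|\Pi_j(\chi_jc)|\le Cr/\ell.$$

Since $|D_A(\chi_jc)|\le\chi_j|D_Ac|+C|\chi_j'||c|$, we have $\|D_A(\chi_jc)\|_{L^2}\le Cr/\ell$. Now (6) gives $\|\chi_jc\|_{L^2}\le CKr/\ell$, and then (1) gives $\|c\|_{L^\infty(I_j)}\le CKr/\ell$. Hence $\|c\|_n\le CKr/\ell$, and

$$\delta_n(B,B')\le\|g_B(B)-g_{B'}(B')\|_n\le\|c\|_n+Cr/L\le CKr/\ell.$$

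Take $K'=2CK$, with the last value of $C$. ∎

## 7. Proofs of the theorems

### Theorem 1: the second inequality

Take $\ell>K'$ and set $r_k=L^{-2}(K'/\ell)^k$. Applying Lemma 5 $k$ times gives

$$\log\#(M,\delta_n,r_k)\le\log\#(M,\delta_{n+2k},r_0)+2k(n+2k)\,\nu\log\ell.$$

Divide by $2nL$ and let $n\to\infty$, with $k$ and $\ell$ fixed. By (8) and the monotonicity of $p_T$ in $T$,

$$h(r_k)\le h\Big(\frac{r_0}{C\ell}\Big)+k\,\frac\nu L\log\ell.$$

The first term on the right is finite by Lemma 1, and it does not depend on $k$. If $r_k\le r<r_{k-1}$, then $h(r)\le h(r_k)$ and $\log(1/r)\ge(k-1)\log(\ell/K')$. Therefore

$$\limsup_{r\to0}\frac{h(r)}{\log(1/r)}\le\frac{\gamma(\ell^2+2\ell)+K}{\ell^2}\cdot\frac{\log\ell}{\log(\ell/K')}.$$

As $\ell\to\infty$, the right side tends to $\gamma$. Since $\gamma>8\rho(M)$ was arbitrary, the second inequality follows.

### Theorem 1: the first inequality

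Put $\operatorname{dist}=\sup_{k\ge1}\min(1/k,p_k)$, with $k$ ranging over the integers. This is a continuous pseudometric on $M$.

Suppose $\operatorname{dist}(A,B)=0$. Then there are $g_k$ with $g_k(B)\to A$ locally uniformly. Since $dg_k=g_kB-g_k(B)g_k$, Arzelà–Ascoli gives a subsequence converging in $C^1_{\rm loc}$ to a solution $g$ of $dg=gB-Ag$. This equation shows that $g$ is smooth and $g(B)=A$. Thus $\operatorname{dist}$ is a continuous metric on the compact space $M$, and so it induces the topology.

For $k>1/r$, we have $\operatorname{dist}_T\le\max(1/k,p_{T+k})$. Hence

$$\#(M,\operatorname{dist}_T,r)\le\#(M,p_{T+k},r),$$

and (4) gives the first inequality. ∎

**Remark.** The metric used in [T1] is $\inf_g\|g(B)-A\|_{L^\infty([0,1])}$. Its supremum over translations by $|s|\le T$ is at most $p_{T+1}$. So Theorem 1 also contains the bound on metric mean dimension proved there.

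### Theorem 2

Allow $C$ to depend on $Y$ and $N$. Uhlenbeck compactness and the estimates (1), (5) and (8) hold as before. The manifold and the group entered the proof in only three other places.

1. **Inequality (3).** Identify $\Lambda^+$ with the pullback of $T^*Y$ by $\omega\mapsto dt\wedge\omega+*_Y\omega$. The Hodge Laplacian becomes $-\partial_t^2+\Delta_Y=\nabla^*\nabla+\operatorname{Ric}_Y$. So the term $0\oplus2$ in the Weitzenböck formula becomes $0\oplus\operatorname{Ric}_Y$. It is nonnegative, and (3) still holds.

2. **The index (2).** The manifold $S^1\times Y$ has zero Euler characteristic and signature. For an $SU(N)$ bundle, the index is therefore $4Nc_2(P)$ [AHS], where $c_2(P)=\frac1{8\pi^2}\int(|F_A^-|^2-|F_A^+|^2)$.

3. **The rank in Lemma 3.** The number $12$ becomes $4(N^2-1)$.

Thus Lemma 3 holds for every $\gamma>4N\rho(M)$, on choosing $\beta>\rho(M)$ and $m$ with $4N\beta+4(N^2-1)/m\le\gamma$. The rest of the proof is unchanged. ∎

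## References

[AHS] M. F. Atiyah, N. J. Hitchin and I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London Ser. A 362 (1978), 425–461.

[CE1] P. Collet and J.-P. Eckmann, *Extensive properties of the complex Ginzburg–Landau equation*, Comm. Math. Phys. 200 (1999); arXiv:chao-dyn/9802006.

[CE2] P. Collet and J.-P. Eckmann, *Topological entropy and ε-entropy for damped hyperbolic equations*, Ann. Henri Poincaré 1 (2000); arXiv:math/9908080.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[FU] D. S. Freed and K. K. Uhlenbeck, *Instantons and Four-Manifolds*, 2nd ed., Springer, 1991.

[G] M. Gromov, *Topological invariants of dynamical systems and spaces of holomorphic maps: I*, Math. Phys. Anal. Geom. 2 (1999), 323–415.

[LW] E. Lindenstrauss and B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000), 1–24.

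[MT1] S. Matsuo and M. Tsukamoto, *Instanton approximation, periodic ASD connections, and mean dimension*, J. Funct. Anal. 260 (2011); arXiv:0909.1141.

[MT2] S. Matsuo and M. Tsukamoto, *Local mean dimension of ASD moduli spaces over the cylinder*, Israel J. Math. 207 (2015); arXiv:1302.5977.

[T1] M. Tsukamoto, *Large dynamics of Yang–Mills theory: mean dimension formula*, J. Anal. Math. 134 (2018); arXiv:1407.2058.

[T2] M. Tsukamoto, *Mean dimension of the dynamical system of Brody curves*, Invent. Math. 211 (2018); arXiv:1410.1143.

[U] K. K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982), 31–42.

[W] K. Wehrheim, *Uhlenbeck Compactness*, European Mathematical Society, 2004.
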